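\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Transcendence of rapidly converging series]{Transcendence of rapidly converging series: \\ Beyond Roth's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge4$ we determine the growth that forces the Erd\H{o}s--Graham type series $\sum_n 1/(a_n\cdots a_{n+d-1})$ to have a transcendental sum. If the positive integers $a_1<a_2<\cdots$ satisfy $\limsup a_n^{1/2^n}>1$, then the sum is transcendental unless the series ends in a telescoping series of Lucas, whose sum is a quadratic irrational. For $d\le3$ we lower the exponent supplied by Roth's theorem; for $\sum_n1/a_n$ it drops from $3$ to $8/3$. We also show that any double-exponential growth makes $\sum_n1/(a_n+t)$ transcendental for all but finitely many integers $t\ge0$, that no slower growth does, and we find the optimal exponent in a theorem of Kova\v{c} and Tao on these sums.
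\end{abstract}

\maketitle

\section{Declaration of AI usage}
The theorems, proofs, and text of this paper were produced by an AI system, starting from the paper~\cite{BKKKZ}. They have not been refereed or formally verified.

\section{Introduction}
Fix a positive integer $d$ and consider the sum
\[ S_d=\sum_{n=1}^\infty\frac1{a_na_{n+1}\cdots a_{n+d-1}}. \]
We call a sequence of positive integers $\{a_n\}_{n=1}^\infty$ \emph{admissible} if it is non-decreasing and $a_n\cdots a_{n+d-1}\ge n^{1+\kappa}$ for some $\kappa>0$ and all large $n$. For $d\ge2$, every strictly increasing sequence is admissible. The \emph{growth exponent} of the sequence is
\[ \gamma=\limsup_{n\to\infty}(\log a_n)^{1/n}. \]

Erd\H{o}s~\cite{Erd75} proved that $S_1$ is irrational for admissible sequences with $\limsup a_n^{1/2^n}=\infty$. Erd\H{o}s and Graham~\cite[p.~64]{EG80} raised the corresponding problem for $S_2$ and asked for the strongest theorem of this type. Barreto, Kang, Kim, Kova\v{c}, and Zhang~\cite{BKKKZ} settled the matter as far as irrationality is concerned: the critical growth exponent for $S_d$ is the root $\psi>1$ of $\psi^d=\psi^{d-1}+1$. We study the transcendence counterpart.

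\begin{question}\label{que}
Which growth of $\{a_n\}_{n=1}^\infty$ forces $S_d$ to be transcendental, and which sequences give algebraic sums at the critical rate?
\end{question}

The standard approach applies Roth's theorem to the partial sums, and it works when $\gamma$ exceeds the root $c>2$ of $c^d=2c^{d-1}+1$. For $d=1$ this is Han\v{c}l's criterion $\gamma>3$; see~\cite{Han96,Han01} and~\cite[Theorem~1.2]{Lau}. Laursen~\cite{Lau} used the Subspace Theorem to extend such criteria to series with algebraic terms. Nguyen~\cite{Ngu} passed from $3$ to the optimal value $2$ for Fibonacci numbers, proving that $\sum_k1/F_{n_k}$ is transcendental if $n_{k+1}/n_k\ge c>2$. His proof expands the terms in powers of a fixed quadratic unit. We know of no earlier improvement on Roth's exponent for sequences with no arithmetic structure.

Our main result answers Question~\ref{que} completely for $d\ge4$.

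\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $d\ge4$ and let $\{a_n\}_{n=1}^\infty$ be an admissible sequence with
\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}a_n^{1/2^n}>1.
\end{equation}
Then $S_d$ is algebraic if and only if the ratios $u_n=a_{n+d}/a_n$ satisfy
\begin{equation}\label{eq:lucas}
u_{n+1}=u_n^2-2\quad\text{for all large }n.
\end{equation}
In that case the $u_n$ are eventually integers, $S_d$ is a quadratic irrational, and $a_n^{1/2^n}$ has a finite limit. In particular, $S_d$ is transcendental whenever $\limsup a_n^{1/2^n}=\infty$.
\item For all $d\ge1$ and $C>1$ there is a strictly increasing sequence with $\lim a_n^{1/2^n}>C$ for which $S_d$ is a quadratic irrational.
\end{enumerate}
\end{theorem}

The exceptional series go back to Lucas, and the best known of them is $\sum_{n\ge0}1/F_{2^n}=(7-\sqrt5)/2$. Thus Part (2) is essentially classical. The new assertion is that there are no other exceptions. For smaller $d$ we also go beyond Roth's exponent, but we do not reach the exact threshold.

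\begin{theorem}\label{thm:small}
Let $c_1=8/3$, $c_2=9/4$, and $c_3=41/20$. If $d\le3$ and $\{a_n\}_{n=1}^\infty$ is admissible with $\gamma>c_d$, then $S_d$ is transcendental.
\end{theorem}

The exponents compare as follows.
\[
\begin{array}{l|cccc}
 & d=1 & d=2 & d=3 & d=4\\ \hline
\text{irrationality \cite{Erd75,BKKKZ}} & 2 & 1.618\ldots & 1.465\ldots & 1.380\ldots\\
\text{transcendence via Roth's theorem} & 3 & 2.414\ldots & 2.205\ldots & 2.106\ldots\\
\text{transcendence, this paper} & 2.666\ldots & 2.25 & 2.05 & 2\text{ (optimal)}
\end{array}
\]

Here is where the gain comes from. Suppose that $\log a_n=c^n$. A partial sum $x$ with denominator $q$ lies at distance about $q^{-\mu}$ from $S_d$, where $\mu=c-c^{1-d}$, and Roth's theorem needs $\mu>2$. It ignores the fact that the denominator $q^c$ of the next partial sum $x+y$ is a multiple of $q$. Because of this divisibility, the monomials $x^iy^j$ with $i+j\le M$ and $j\le M/2$ have common denominator $q^{M(1+c)/2}$. Their span has a basis whose values have geometric mean about $q^{-M\mu(7+4c)/18}$. At $c=2$ the Subspace Theorem therefore applies once $\mu>9/5$, that is, once $d\ge4$. It puts the points $(x,y)$ on finitely many curves, and Siegel's theorem then forces $S_d$ to have degree at most $2$. An elementary argument finally shows that the partial sums are iterates of Newton's method. The technique of applying the Subspace Theorem to a large space of polynomials, filtered by order of vanishing, is due to Corvaja and Zannier~\cite{CZ04a,CZ04b}; see also~\cite{EF}.

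\begin{example}
If $a_n$ is the least prime above $2^{2^n}$, then $S_4$ is transcendental. The sum $\sum_n1/(b_n2^{3^n})$ is transcendental for all positive integers $b_n$, by Theorem~\ref{thm:small} applied to the sorted denominators. So $\{2^{3^n}\}$ is a transcendental sequence in the sense of~\cite{Han96}. Likewise, the denominators of the greedy Egyptian fraction expansion of any algebraic irrational in $(0,1)$ have $\gamma\le8/3$.
\end{example}

Much less growth is needed if we look at several shifted series
\[ S(t)=\sum_{n=1}^\infty\frac1{a_n+t},\qquad t=0,1,2,\ldots, \]
at once. Erd\H{o}s asked how fast $a_n$ can grow if $S(0)$ and $S(1)$ are rational, and Stolarsky conjectured that the $S(t)$ cannot all be rational~\cite[p.~64]{EG80}. Kova\v{c} and Tao~\cite{KT} disproved this conjecture. They also showed that, for some $\beta=\beta(m)>1$, the vectors $(S(0),\ldots,S(m-1))$ coming from sequences with $a_n^{1/\beta^n}\to\infty$ fill an open set. Our last theorem finds the optimal growth in both of their results.

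\begin{theorem}\label{thm:shift}
Let $t_1,\ldots,t_m$ be distinct non-negative integers, put $\mathbf S=(S(t_1),\ldots,S(t_m))$, and let $\beta_m>1$ be the root of $x+x^2+\cdots+x^m=m+1$. Consider strictly increasing sequences that are admissible for $d=1$.
\begin{enumerate}
\item If $\mathbf S\in\Q^m$, then $\gamma^m\le m+1$. If $\mathbf S\in\overline\Q^m$, then $\gamma^m\le m^2+m+1$. Hence, if $\gamma>1$, then $S(t)$ is transcendental for all but finitely many $t$.
\item For all positive numbers $\varepsilon_n\to0$ there is a sequence with $\log a_n\ge e^{\varepsilon_nn}$ for large $n$ such that every $S(t)$ is rational.
\item For every $C>1$, the vectors $\mathbf S$ of the sequences with $\lim a_n^{1/\beta_m^n}=C$ form a set with non-empty interior. Those of the sequences with $\gamma>\beta_m$ form a set of Lebesgue measure zero.
\end{enumerate}
\end{theorem}

\begin{remark}
The critical exponent in Erd\H{o}s's problem on $S(0)$ and $S(1)$ is listed as open in~\cite{BKKKZ}. Theorem~\ref{thm:shift} places it between $\beta_2=(\sqrt{13}-1)/2$ and $\sqrt3$. We believe that this lower bound for two shifts has appeared in informal online discussion of the problem, and we claim no priority for it.
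\end{remark}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:small}}
We use two classical results, both of which can be found in~\cite[Chapter~7]{BG}.

\smallskip\noindent\textbf{Schmidt's Subspace Theorem.}
\emph{Let $\Lambda_1,\ldots,\Lambda_R$ be linearly independent linear forms in $R\ge2$ variables with algebraic coefficients, and let $\delta>0$. The non-zero $\mathbf v\in\Z^R$ with $\prod_i|\Lambda_i(\mathbf v)|\le\|\mathbf v\|^{-\delta}$ lie in finitely many proper subspaces of $\Q^R$.}

\smallskip\noindent\textbf{Siegel's Theorem.}
\emph{Let $\mathcal C$ be a smooth, projective, geometrically irreducible curve over $\Q$. A function in $\Q(\mathcal C)$ with at least three distinct poles in $\mathcal C(\overline\Q)$ takes integer values at only finitely many points of $\mathcal C(\Q)$.}
\smallskip

Let $\{a_n\}_{n=1}^\infty$ be admissible. Put $a_n=q_n=1$ for $n\le0$, and define
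\[ T_n=a_{n-d+1}\cdots a_n,\qquad q_n=a_1\cdots a_n,\qquad \tau_n=\log T_n,\qquad L_n=\log q_n. \]
Then $T_n$ is non-decreasing and $L_n=\tau_n+L_{n-d}$. We also write
\[ \alpha=\sum_{k=1}^\infty\frac1{T_k},\qquad x_n=\sum_{k=1}^n\frac1{T_k},\qquad \rho_n=\sum_{k=n}^\infty\frac1{T_k}. \]
Thus $\alpha-S_d\in\Q$, $q_nx_n\in\Z$, and $\alpha-x_n=\rho_{n+1}$. After decreasing $\kappa$, we have $T_k\ge k^{1+\kappa}$ for large $k$, so for large $n$
\begin{equation}\label{eq:tail}
\rho_n\le\sum_{k=1}^\infty\frac1{\max\{T_n,k^{1+\kappa}\}}\ll T_n^{-\kappa/(1+\kappa)}.
\end{equation}

We call an index $N$ \emph{$j$-regular} if $\rho_N\le(j+1)/T_N$. For such $N$,
\begin{equation}\label{eq:reg}
\frac1{T_k}\le\rho_k\le\frac{N-k+j+1}{T_k}\qquad(1\le k\le N).
\end{equation}
Our Diophantine inequalities will bound the terms only at regular indices. The first lemma shows that this is enough. It is a variant of the peak arguments in~\cite{Erd75,BKKKZ}.

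\begin{lemma}\label{lem:growth}
Put $\Sigma_n=\tau_1+\cdots+\tau_n$ and suppose that $\tau_{n+1}\ll\Sigma_n$ for large $n$. Let $\theta>1$ and let $\{\xi_n\}$ satisfy $\tau_n\le\xi_n\ll\Sigma_n$. Call $N$ a \emph{peak} if $\xi_k<\theta^{k-N}\xi_N$ for all $k<N$. Let $\mathcal N$ be a set of indices such that, for every $j$, all sufficiently large $j$-regular peaks $N$ belong to $\mathcal N$ and satisfy $\xi_N\le2\xi_{N-1}+O_j(1)$.
\begin{enumerate}
\item We have $\gamma\le\max\{\theta,2\}$. If $\mathcal N=\emptyset$, then $\gamma\le\theta$.
\item If $\theta<2$ and \eqref{eq:hyp} holds, then $\mathcal N$ contains all large integers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_n=\max_{1\le k\le n}\theta^{n-k}\xi_k$. Then $\Sigma_n\ll\Psi_n$, and $\Psi_n\gg\theta^n$ for large $n$. We have $\Psi_N=\xi_N$ if $N$ is a peak, and $\Psi_N=\theta\Psi_{N-1}$ otherwise.

Suppose that $N$ is large and not $j$-regular. Then $\rho_{N+j}\ge\rho_N-j/T_N>1/T_N$, so \eqref{eq:tail} gives $\tau_{N+j}\ll\tau_N\ll\Sigma_{N-1}$. Hence, for $0\le i\le j$,
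\[ \xi_{N+i}\ll\Sigma_{N-1}+(j+1)\tau_{N+j}\ll(j+1)\Psi_{N-1}, \]
with constants independent of $j$. Therefore $\Psi_{N+j}\ll(j+1)\theta^{j+1}\Psi_{N-1}$. Given $\vartheta>\theta$, we fix $j$ so large that this implies $\Psi_{N+j}\le\vartheta^{j+1}\Psi_{N-1}$.

Now cut the large integers into consecutive blocks. The block starting at $N$ is $\{N\}$ if $N$ is $j$-regular, and $[N,N+j]$ otherwise. Call a block \emph{fast} if it consists of a $j$-regular peak, and \emph{slow} otherwise. Across a slow block of length $\ell$, the quantity $\Psi$ is multiplied by at most $\vartheta^\ell$. A fast block $\{N\}$ has $N\in\mathcal N$ and
\[ \Psi_N\le2\xi_{N-1}+O(1)\le2\Psi_{N-1}\bigl(1+O(\theta^{-N})\bigr). \]
So if a block ends at $n$, and $s(n)$ is the total length of the slow blocks up to $n$, then
\[ \log a_n\le\Psi_n\ll2^{n-s(n)}\vartheta^{s(n)}. \]
The blocks have bounded length and $a_n$ is non-decreasing, so Part (1) follows on letting $\vartheta\to\theta$. For Part (2) take $\vartheta<2$. Then \eqref{eq:hyp} forces $s(n)$ to be bounded, so all but finitely many blocks are fast.
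\end{proof}

The next proposition replaces Roth's theorem. For rational numbers $0\le K\le J\le1$ with $J>0$, let
\[ \Pi=\{(u,v):\ 0\le u\le1,\ 0\le v\le J,\ u+v\le1+K\}. \]
Define $A,B>0$ by requiring that $A+B$ and $B$ be the mean values of $u+v$ and $\min\{v,1-u\}$ over $\Pi$, respectively.

\begin{proposition}\label{prop:main}
Suppose that $\alpha$ is algebraic of degree at least $3$. Put $g_n=T_{n+1}/a_{n+1}$ and $H_n=q_ng_n^Ka_{n+1}^J$. For every $\varepsilon>0$ and all large $n$,
\[ \rho_{n+1}^A\,\rho_{n+2}^B\ge H_n^{-1-2\varepsilon}. \]
\end{proposition}

\begin{proof}
Suppose that the inequality fails for infinitely many $n$, and consider only these $n$. Write $y_n=1/T_{n+1}$.

\smallskip\noindent\emph{Step 1: infinitely many points $(x_n,y_n)$ lie on a curve.}
Take a large integer $M$ with $MJ,MK\in\Z$. Let $I=M\Pi\cap\Z^2$ and $R=\#I$. For $(i,j)\in I$ put $s=\min\{j,M-i\}$ and
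\[ F_{ij}(X,Y)=(X-\alpha)^i\,Y^{j-s}\,(X+Y-\alpha)^s. \]
This is a combination of the products $(X-\alpha)^{i+l}Y^{j-l}$ with $0\le l\le s$. All the pairs $(i+l,j-l)$ lie in $I$, and lowering the first coordinate towards $0$ does not leave $I$. So $F_{ij}$ is a combination, with algebraic coefficients, of the monomials indexed by $I$. If monomials are ordered first by their degree in $Y$ and then by their degree in $X$, the leading monomial of $F_{ij}$ is $X^iY^j$. Hence the $F_{ij}$ are linearly independent.

Let $Q=H_n^M$ and $\mathbf v_n=(Qx_n^iy_n^j)_{(i,j)\in I}$. Its coordinates
\[ Qx_n^iy_n^j=(q_nx_n)^i\,q_n^{M-i}\,g_n^{MK-j}\,a_{n+1}^{MJ-j} \]
are integers, because $g_n\mid q_n$ and the numbers $M-i$, $(M-i)+(MK-j)$, and $MJ-j$ are non-negative. Also $Q\le\|\mathbf v_n\|\ll_M Q$. The numbers $QF_{ij}(x_n,y_n)$ are the values at $\mathbf v_n$ of $R$ fixed, linearly independent linear forms.

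Since $y_n\le\rho_{n+1}=|x_n-\alpha|$ and $|x_n+y_n-\alpha|=\rho_{n+2}$, we have
\[ |F_{ij}(x_n,y_n)|\le\rho_{n+1}^{i+j-s}\rho_{n+2}^s. \]
As $M\to\infty$, the averages of $i+j-s$ and $s$ over $I$ are asymptotic to $MA$ and $MB$. Fix $M$ so that they exceed $\eta MA$ and $\eta MB$, where $\eta=(1+\varepsilon)/(1+2\varepsilon)$. For large $n$ we get
\[ \prod_{(i,j)\in I}|QF_{ij}(x_n,y_n)|\le\Bigl(Q\bigl(\rho_{n+1}^A\rho_{n+2}^B\bigr)^{\eta M}\Bigr)^R\le Q^{-\varepsilon R}\le\|\mathbf v_n\|^{-\varepsilon}. \]
By the Subspace Theorem, infinitely many $\mathbf v_n$ lie in one rational hyperplane. So some irreducible $\Phi\in\Q[X,Y]$ vanishes at infinitely many of the distinct points $(x_n,y_n)$.

\smallskip\noindent\emph{Step 2: there is no such curve.}
The curve $\Phi=0$ has infinitely many rational points, so it is geometrically irreducible. All but finitely many of our points lift to rational points of its smooth projective model $\mathcal C$. By compactness, they accumulate at some $P\in\mathcal C(\mathbb C)$, and $X(P)=\alpha$, $Y(P)=0$. The function $Y$ is not identically zero, so $P$ is an algebraic point. Its Galois conjugates are zeros of $Y$, and at them $X$ takes every conjugate of $\alpha$ as a value. Thus $1/Y$ has at least three distinct poles. But it takes the integer values $T_{n+1}$ at infinitely many rational points, which contradicts Siegel's theorem.
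\end{proof}

From now on $j$ is fixed, $n$ tends to infinity through values for which $n+2$ is $j$-regular, and $U\lesssim V$ means $U\le V+o(L_{n+1})$. We have
\[ \log H_n=J\tau_{n+1}+(1+K-J)L_n+(J-K)L_{n+1-d}\le2L_{n+1}. \]
So, when $\alpha$ is algebraic of degree at least $3$, Proposition~\ref{prop:main} and \eqref{eq:reg} give
\begin{equation}\label{eq:general}
B\tau_{n+2}\lesssim(J-A)\tau_{n+1}+(1+K-J)L_n+(J-K)L_{n+1-d}.
\end{equation}
The polygon $\Pi$ is a rectangle with a corner triangle of legs $w=J-K$ removed. Its area is $J-w^2/2$, and
\[ \int_\Pi(u+v)=\frac{J(1+J)}2-\frac{w^2}2\Bigl(1+J-\frac{2w}3\Bigr),\qquad \int_\Pi\min\{v,1-u\}=\frac{J^2}2-\frac{J^3+w^3}6. \]
The choices $(J,K)=(\frac35,\frac35)$, $(\frac12,\frac14)$, $(\frac12,0)$ give $(A,B)=(\frac{14}{25},\frac6{25})$, $(\frac{89}{180},\frac{13}{60})$, $(\frac7{18},\frac29)$, respectively. They turn \eqref{eq:general} into
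\begin{align}
6\tau_{n+2}&\lesssim\tau_{n+1}+25L_n,\label{eq:I1}\\
39\tau_{n+2}&\lesssim\tau_{n+1}+135L_n+45L_{n+1-d},\label{eq:I2}\\
4\tau_{n+2}&\lesssim2\tau_{n+1}+9L_n+9L_{n+1-d}.\label{eq:I3}
\end{align}

It remains to treat degrees $1$ and $2$. If $\alpha$ is quadratic, let $f(X)=\lambda(X-\alpha)(X-\alpha')\in\Z[X]$ be its minimal polynomial, and let $\mathcal N$ be the set of indices $n+2$ for which
\begin{equation}\label{eq:newton}
f(x_n)+(x_{n+1}-x_n)f'(x_n)=0.
\end{equation}
This says that $x_{n+1}$ arises from $x_n$ by one step of Newton's method. If $\alpha$ is not quadratic, put $\mathcal N=\emptyset$.

\begin{lemma}\label{lem:quad}
Suppose that $\alpha$ is rational or quadratic.
\begin{enumerate}
\item Either $n+2\in\mathcal N$ and $\tau_{n+2}\le2\tau_{n+1}+O_j(1)$, or one of the following holds:
\begin{align}
\tau_{n+2}&\lesssim\tau_{n+1}+L_n+L_{n+1-d},\label{eq:I4}\\
\tau_{n+2}&\lesssim2L_n+4L_{n+1-d}.\label{eq:I5}
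\end{align}
\item If $d=1$, then $L_{n+2}\lesssim\max\{2L_{n+1},\,L_{n+1}+4L_n,\,7L_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha$ is rational, then $\rho_{n+2}\gg1/q_{n+1}$. So $\tau_{n+2}\lesssim L_{n+1}$, which gives \eqref{eq:I4} and Part (2). Let $\alpha$ be quadratic. Liouville's inequality $\rho_{n+2}\gg q_{n+1}^{-2}$ gives
\begin{equation}\label{eq:liou}
\tau_{n+2}\lesssim2L_{n+1}=2\tau_{n+1}+2L_{n+1-d}.
\end{equation}

For Part (1), let $G$ be the left side of \eqref{eq:newton}. Then
\[ G=f(x_n)+\frac{f'(x_n)}{T_{n+1}}=f(x_{n+1})-\frac\lambda{T_{n+1}^2}. \]
Here $|f(x_{n+1})|\ll1/T_{n+2}$ by regularity. If $G=0$, we obtain the first alternative. If $G\ne0$, then $q_nq_{n+1}G$ is a non-zero integer, so
\[ \min\{\tau_{n+2},2\tau_{n+1}\}\lesssim L_n+L_{n+1}=\tau_{n+1}+L_n+L_{n+1-d}. \]
If the minimum is $\tau_{n+2}$, this is \eqref{eq:I4}. Otherwise $\tau_{n+1}\lesssim L_n+L_{n+1-d}$, and \eqref{eq:liou} gives \eqref{eq:I5}.

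For Part (2), consider the rational number
\[ h=T_{n+1}+\frac{f'(x_n)}{f(x_n)}=T_{n+1}-\frac1{\rho_{n+1}}+\frac1{x_n-\alpha'}=\frac{T_{n+1}\rho_{n+2}}{\rho_{n+1}}+\frac1{x_n-\alpha'}. \]
Its denominator is at most $q_n^2|f(x_n)|\ll q_n^2/T_{n+1}$. Liouville's inequality for the quadratic irrational $1/(\alpha-\alpha')$ and \eqref{eq:reg} give
\[ \frac{T_{n+1}^2}{q_n^4}\ll\Bigl|h-\frac1{\alpha-\alpha'}\Bigr|\ll\frac{T_{n+1}^2}{T_{n+2}}+\frac1{T_{n+1}}. \]
Hence $\tau_{n+2}\lesssim4L_n$ or $3\tau_{n+1}\lesssim4L_n$. Since $d=1$, the first case says that $L_{n+2}\lesssim L_{n+1}+4L_n$. In the second case, \eqref{eq:liou} gives $L_{n+2}\lesssim3L_{n+1}\lesssim7L_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that $\alpha$ is algebraic of degree $D$. Liouville's inequality $\rho_{n+1}\gg q_n^{-D}$ and \eqref{eq:tail} give $\tau_{n+1}\ll L_n\le\Sigma_n$, as required in Lemma~\ref{lem:growth}.

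\smallskip\noindent\textbf{Case $d=1$.}
Take $\xi_n=L_n$ and any $\theta>8/3$. At a peak $n+2$ we have $L_{n+1}<L_{n+2}/\theta$ and $L_n<L_{n+2}/\theta^2$. Inequality \eqref{eq:I1} reads $6L_{n+2}\lesssim7L_{n+1}+24L_n$. By this and Lemma~\ref{lem:quad}(2), infinitely many $j$-regular peaks would force one of
\[ 6\theta^2\le7\theta+24,\qquad\theta\le2,\qquad\theta^2\le\theta+4,\qquad\theta^2\le7. \]
All four are false; note that $6\theta^2-7\theta-24=(3\theta-8)(2\theta+3)$. So Lemma~\ref{lem:growth} applies with the empty set and gives $\gamma\le\theta$. Hence $\gamma\le8/3$.

\smallskip\noindent\textbf{Case $d\ge2$.}
We include $d\ge4$ for later use. Take $\xi_n=\tau_n$. At a peak $N=n+2$ we have
\[ L_k=\tau_k+\tau_{k-d}+\cdots\le\frac{\theta^{k-N}}{1-\theta^{-d}}\,\tau_N\qquad(k<N). \]
So if $\tau_{n+2}\lesssim b_1\tau_{n+1}+b_2L_n+b_3L_{n+1-d}$ holds at infinitely many peaks, with constants $b_i\ge0$, then
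\begin{equation}\label{eq:test}
\theta^2\le b_1\theta+\frac{b_2+b_3\theta^{1-d}}{1-\theta^{-d}}.
\end{equation}
The table gives our choice of $\theta$ and upper bounds for the right side of \eqref{eq:test}, which decreases with $d$.
\[
\begin{array}{c|cc|ccc}
d&\theta&\theta^2&D\ge3&\text{from \eqref{eq:I4}}&\text{from \eqref{eq:I5}}\\ \hline
2&2.25&5.0625&5.02\text{ from \eqref{eq:I2}}&4.05&4.71\\
3&2.05&4.2025&4.18\text{ from \eqref{eq:I3}}&3.46&3.34\\
\ge4&1.95&3.8025&3.72\text{ from \eqref{eq:I3}}&3.17&2.73
\end{array}
\]
In each case \eqref{eq:test} fails. Hence every large $j$-regular peak falls under the first alternative of Lemma~\ref{lem:quad}(1), and the hypotheses of Lemma~\ref{lem:growth} hold for this $\theta$ and our set $\mathcal N$. For $d=2,3$ we conclude that $\gamma\le\theta=c_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge4$, assume \eqref{eq:hyp}, and suppose that $\alpha$ is algebraic. We have just verified the hypotheses of Lemma~\ref{lem:growth} with $\theta=1.95$. By Part (2) of that lemma, $\alpha$ is quadratic and \eqref{eq:newton} holds for all large $n$.

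In the coordinate $z_n=(x_n-\alpha')/(x_n-\alpha)$, Newton's method reads $z_{n+1}=z_n^2$. Since $x_n-\alpha=(\alpha-\alpha')/(z_n-1)$, the identity
\begin{equation}\label{eq:tele}
\frac1{z-1}-\frac1{z^2-1}=\frac1{z-z^{-1}}
\end{equation}
gives $T_{n+1}=(z_n-z_n^{-1})/(\alpha'-\alpha)$. Therefore $u_{n+2-d}=T_{n+2}/T_{n+1}=z_n+z_n^{-1}$, and \eqref{eq:lucas} follows.

Conversely, let $d\ge1$ and assume \eqref{eq:hyp} and \eqref{eq:lucas}. If a prime divided the denominator of $u_n$ for some large $n$, it would divide the denominators of all later ratios, and the $T_n$ could not remain integers. So the $u_n$ are eventually positive integers. The value $1$ is excluded by \eqref{eq:lucas} and the value $2$ by \eqref{eq:hyp}. Hence, for large $n$, we can write $T_{n+1}/T_n=\zeta_n+\zeta_n^{-1}$, where $\zeta_n>1$ is a quadratic irrational and $\zeta_{n+1}=\zeta_n^2$. Then $T_n$ is a constant multiple of $\zeta_n-\zeta_n^{-1}$, and \eqref{eq:tele} gives
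\[ \rho_n=\frac{1+\zeta_n^{-1}}{T_n}. \]
So $S_d$ is a quadratic irrational. Moreover, $\log a_{n+d}-\log a_n=2^n\ell+o(1)$ for some $\ell>0$, whence $2^{-n}\log a_n\to\ell/(2^d-1)$. This proves Part (1).

For Part (2), take an integer $u_1\ge d+2$ and put $u_{n+1}=u_n^2-2$. Define $a_n=n$ for $n\le d$ and $a_{n+d}=u_na_n$ for $n\ge1$. This sequence is strictly increasing by induction, and it satisfies \eqref{eq:hyp} because $u_{n+1}-1\ge(u_n-1)^2$. The previous paragraph applies with $\ell\ge\frac12\log(u_1-1)$, which is as large as we please.
\end{proof}

\section{Proof of Theorem~\ref{thm:shift}}
We keep the notation of the previous section with $d=1$, so that $T_n=a_n$ and $\Sigma_n=L_n$. Let $\mathbf r_n\in\mathbb R^m$ be the vector of tails $\sum_{i>n}1/(a_i+t_l)$, $1\le l\le m$.

\begin{lemma}\label{lem:E}
For $1\le k\le m$ there is a polynomial $E_k\in\Q[R_1,\ldots,R_k]$, depending only on the shifts and of degree at most $1$ in each variable, such that $E_k(0)=0$, $\frac{\partial E_k}{\partial R_k}(0)\ne0$, and
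\[ 0<E_k(\mathbf r_n)\le k!\,\rho_{n+1}\cdots\rho_{n+k}. \]
\end{lemma}

\begin{proof}
The sum of $\prod_{l\le k}(a_{i_l}+t_l)^{-1}$ over all tuples of distinct indices $i_1,\ldots,i_k>n$ satisfies the two inequalities. By inclusion--exclusion it equals
\[ \sum_\pi\prod_{P\in\pi}\Bigl((-1)^{|P|-1}(|P|-1)!\sum_{i>n}\prod_{l\in P}\frac1{a_i+t_l}\Bigr), \]
where $\pi$ runs over the partitions of $\{1,\ldots,k\}$. Partial fractions turn each inner sum into a linear combination of the tails with $l\in P$, with non-zero rational coefficients. This defines $E_k$. Its linear part comes from the partition with a single block.
\end{proof}

The next lemma is a known consequence of the Subspace Theorem; compare~\cite{CZ04b,EF}. We include the short proof.

\begin{lemma}\label{lem:oneform}
Let $\mathbf w_n$ be integer vectors representing points of a projective variety of dimension $m$ over $\Q$, and let $\|\mathbf w_n\|\le W_n\to\infty$. Let $\Lambda$ be a linear form with algebraic coefficients and $\Lambda(\mathbf w_n)\ne0$ for all $n$. Then $|\Lambda(\mathbf w_n)|\ge W_n^{-m-\varepsilon}$ for every $\varepsilon>0$ and all large $n$.
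\end{lemma}

\begin{proof}
Suppose not. Let $Z$ be a minimal closed subset over $\Q$ containing the point $\mathbf w_n$ for infinitely many exceptional $n$. It is irreducible and its rational points are dense, so it is geometrically irreducible. Its dimension $s\le m$ is positive, since otherwise $|\Lambda(\mathbf w_n)|$ would be bounded below. Let $h(k)\sim ck^s$ be its Hilbert function.

In the degree $M$ part of the coordinate ring of $Z$ over $\overline\Q$, the multiples of $\Lambda^l$ form a subspace of dimension $h(M-l)$. Choose a basis adapted to this filtration. At an exceptional $\mathbf w_n\in Z$, the product of its elements is $O(W_n^e)$, where
\[ e=Mh(M)-(m+1+\varepsilon)\sum_{k<M}h(k). \]
As $\sum_{k<M}h(k)\sim Mh(M)/(s+1)$, we have $e<0$ for large $M$. Now apply the Subspace Theorem to the values at $\mathbf w_n$ of a basis consisting of monomials. It yields a rational form of degree $M$ that vanishes at infinitely many exceptional $\mathbf w_n\in Z$ but not on $Z$. This contradicts minimality.
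\end{proof}

The constructions rest on the following proposition. Its case $m=1$ is essentially due to Kova\v{c} and Tao~\cite[Theorem~2.4]{KT}.

\begin{proposition}\label{prop:construct}
Let $N_n$ be positive real numbers with $N_{n+1}/N_n\to\infty$, and consider strictly increasing integer sequences with $N_n/3\le a_n\le2N_n$ for large $n$. If
\begin{equation}\label{eq:room}
N_{n+1}\cdots N_{n+m}=o(N_n^{m+1}),
\end{equation}
then their vectors $\mathbf S$ form a set with non-empty interior. If \eqref{eq:room} holds for every $m$, then one of these sequences has $S(t)\in\Q$ for all integers $t\ge0$.
\end{proposition}

\begin{proof}
Let $\varphi(y)=(y/(1+t_ly))_{l\le m}$, so that $\mathbf S=\sum_n\varphi(1/a_n)$. The determinant of $\varphi'(y_1),\ldots,\varphi'(y_m)$ is analytic and alternating near $0$. Expanding $(1+ty)^{-2}=\sum_k(k+1)(-ty)^k$, we find that it equals
\begin{equation}\label{eq:det}
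\pm\, m!\prod_{i<k}(t_k-t_i)(y_k-y_i)\cdot\bigl(1+O(\max_i|y_i|)\bigr).
\end{equation}

A \emph{state at time $n$} with target $\mathbf s$ consists of integers $a_1,\ldots,a_{n-1}$ and real numbers $y_n,\ldots,y_{n+m-1}$ with $1/2<N_ky_k<3$ and
\[ \sum_{k<n}\varphi(1/a_k)+\sum_{k=n}^{n+m-1}\varphi(y_k)=\mathbf s. \]
Start at a large time $n_0$, with $a_k=k$ and arbitrary $y_k\in(1/N_k,2/N_k)$. By \eqref{eq:det}, the resulting targets fill an open set.

To advance the state, add a term $\varphi(y)$, let $y$ increase from $0$ to $2/N_{n+m}$, and move $y_n,\ldots,y_{n+m-1}$ so that the total stays equal to $\mathbf s$. By Cramer's rule and \eqref{eq:det}, this means solving a system of differential equations of the form
\[ \frac{dy_i}{dy}=-(1+o(1))\prod_{\substack{n\le k<n+m\\k\ne i}}\frac{y-y_k}{y_i-y_k}. \]
Throughout the region $1/2\le N_ky_k\le3$, as $n\to\infty$, the factors with $k<i$ are $1+o(1)$, and those with $k>i$ are $-(1+o(1))y_k/y_i$. Hence, for large $n$,
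\begin{equation}\label{eq:speed}
\Bigl|\frac{dy_i}{dy}\Bigr|\le2,\qquad\Bigl|\frac{d(1/y_n)}{dy}\Bigr|\gg_m\frac{N_n^{m+1}}{N_{n+1}\cdots N_{n+m-1}}.
\end{equation}
By \eqref{eq:room}, the number $1/y_n$ passes through an integer while $y$ runs over $[1/N_{n+m},2/N_{n+m}]$. Stop there, call this integer $a_n$, and put $y_{n+m}=y$.

Each $y_k$ is introduced with $1\le N_ky_k\le2$. By \eqref{eq:speed}, all its later movements add up to at most $\sum_{l>k}4/N_l<1/(2N_k)$. So the solutions never reach the boundary of the region, they exist on the whole interval, and we obtain a state at time $n+1$. Letting $n\to\infty$ gives a sequence with $\mathbf S=\mathbf s$. It is strictly increasing if $n_0$ is large.

For the second assertion take $t_l=l-1$, start with $m=1$ and a rational target, and increase $m$ from time to time as follows. Wait until $n$ is large enough for the above estimates to hold with $m+1$ shifts. Perform the same deformation for the first $m$ shifts, but do not fix $a_n$. By \eqref{eq:det} for $m+1$, the total for the shift $t_{m+1}$ has non-zero derivative along the deformation. So we can stop at some $y\in[1/N_{n+m},2/N_{n+m}]$ where it is rational. With $y_{n+m}=y$, this is a state at time $n$ for $m+1$ shifts, and its rational target extends the old one. The bound on the total movement is unchanged. In the limit, every $S(t)$ is rational.
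\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
\emph{Part} (1). Let $\mathbf S\in\overline\Q^m$. The $n$-th partial sum $p_l$ of $S(t_l)$ has denominator dividing $Q_l=\prod_{k\le n}(a_k+t_l)$, and $Q_l\ll q_n$. As before, Liouville's inequality and \eqref{eq:tail} give $\tau_{n+1}\ll L_n$.

If $\mathbf S$ is rational, Lemma~\ref{lem:E} shows that $E_m(\mathbf r_n)\gg q_n^{-m}$. In general, consider the integer vector
\[ \mathbf w_n=Q_1\cdots Q_m\Bigl(\prod_{l\in P}p_l\Bigr)_{P\subseteq\{1,\ldots,m\}}. \]
It has norm $O(q_n^m)$ and represents a point of the Segre variety $(\mathbb P^1)^m$. The non-zero number $Q_1\cdots Q_mE_m(\mathbf r_n)$ is the value at $\mathbf w_n$ of a fixed linear form with algebraic coefficients. So Lemma~\ref{lem:oneform} gives $E_m(\mathbf r_n)\ge q_n^{-m(m+1)-o(1)}$.

Put $\nu=m+1$ in the rational case and $\nu=m^2+m+1$ otherwise. When $n+m$ is $j$-regular, Lemma~\ref{lem:E} and \eqref{eq:reg} yield $L_{n+m}\le(\nu+o(1))L_n$. Thus, for $\xi_n=L_n$ and $\theta>\nu^{1/m}$, there are only finitely many $j$-regular peaks. Lemma~\ref{lem:growth} gives $\gamma^m\le\nu$. The last assertion follows since $(m^2+m+1)^{1/m}\to1$.

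\smallskip
\emph{Part} (2). Put $\delta_k=\sup_{l\ge k}\varepsilon_l$ and $\log N_n=n^2\exp(\delta_1+\cdots+\delta_n)\ge n^2e^{\varepsilon_nn}$. Then $N_{n+1}/N_n\to\infty$ and $\log N_{n+1}/\log N_n\to1$. So \eqref{eq:room} holds for every $m$, and Proposition~\ref{prop:construct} applies.

\smallskip
\emph{Part} (3). Write $\beta=\beta_m$. For $N_n=C^{\beta^n+n}$ we have $N_{n+1}\cdots N_{n+m}/N_n^{m+1}=C^{-n+O(1)}$, and Proposition~\ref{prop:construct} gives the first assertion.

By Lemma~\ref{lem:E}, the functions $E_1,\ldots,E_m$ are smooth coordinates on a small closed ball $U$ around $0$. Hence, for $\varepsilon>0$ and $q\ge1$, the set
\[ U_q=\{\mathbf r\in U:\ |E_1(\mathbf r)\cdots E_m(\mathbf r)|\le q^{-1-2\varepsilon}\} \]
has measure $O_\varepsilon(q^{-1-\varepsilon})$. To each finite set $\{a_1<\cdots<a_n\}$ attach the translate of $U_{a_1\cdots a_n}$ by $\sum_{k\le n}\varphi(1/a_k)$. The total measure of these translates is $\ll\prod_{a\ge1}(1+a^{-1-\varepsilon})<\infty$. Apply the Borel--Cantelli lemma for each rational $\varepsilon>0$. It shows that every sequence whose vector $\mathbf S$ lies outside a fixed null set satisfies
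\[ E_1(\mathbf r_n)\cdots E_m(\mathbf r_n)\ge q_n^{-1-o(1)}. \]
For such a sequence, Lemma~\ref{lem:E} and \eqref{eq:tail} give $\tau_{n+1}\ll L_n$. When $n+m$ is $j$-regular, Lemma~\ref{lem:E} and \eqref{eq:reg} also give
\[ L_{n+1}+\cdots+L_{n+m}\le(m+1+o(1))L_n. \]
Take $\xi_N=\sum_{i=0}^{m-1}(1+\beta+\cdots+\beta^i)L_{N-i}$. By the equation for $\beta$,
\[ \xi_{n+m}-\beta\xi_{n+m-1}=L_{n+1}+\cdots+L_{n+m}-(m+1)L_n\le o(\xi_{n+m-1}). \]
So for $\theta>\beta$ there are only finitely many $j$-regular peaks, and Lemma~\ref{lem:growth} gives $\gamma\le\beta$.
\end{proof}

\section{Remaining open questions}
For $d\le3$ we have only shown that the transcendence threshold lies in $[2,c_d]$. We expect it to be $2$, at least for $d=2$ and $d=3$. It is natural to extend Proposition~\ref{prop:main} to three or more consecutive partial sums. The exceptional set in the Subspace Theorem may then contain surfaces and varieties of higher dimension, and for these we have no substitute for Siegel's theorem.

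Theorem~\ref{thm:shift} determines the critical exponent for open sets of targets $\mathbf S$, but not for rational targets. Can an algebraic identity produce rational sums with $\gamma>\beta_m$? If not, the answer to Erd\H{o}s's problem on $S(0)$ and $S(1)$ is $(\sqrt{13}-1)/2$.

\begin{thebibliography}{99}
\bibitem{BKKKZ} K.~Barreto, J.~Kang, S.~Kim, V.~Kova\v{c}, and S.~Zhang, \emph{Irrationality of rapidly converging series: a problem of Erd\H{o}s and Graham}, arXiv preprint, January 2026.
\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem{CZ04a} P.~Corvaja and U.~Zannier, \emph{On integral points on surfaces}, Ann. of Math. \textbf{160} (2004), 705--726.
\bibitem{CZ04b} P.~Corvaja and U.~Zannier, \emph{On a general Thue's equation}, Amer. J. Math. \textbf{126} (2004), 1033--1055.
\bibitem{Erd75} P.~Erd\H{o}s, \emph{Some problems and results on the irrationality of the sum of infinite series}, J. Math. Sci. \textbf{10} (1975), 1--7.
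\bibitem{EG80} P.~Erd\H{o}s and R.~L.~Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, L'Enseignement Math\'ematique, Geneva, 1980.
\bibitem{EF} J.-H.~Evertse and R.~G.~Ferretti, \emph{Diophantine inequalities on projective varieties}, Int. Math. Res. Not. (2002), no.~25, 1295--1330.
\bibitem{Han96} J.~Han\v{c}l, \emph{Transcendental sequences}, Math. Slovaca \textbf{46} (1996), 177--179.
\bibitem{Han01} J.~Han\v{c}l, \emph{Two criteria for transcendental sequences}, Matematiche (Catania) \textbf{56} (2001).
\bibitem{KT} V.~Kova\v{c} and T.~Tao, \emph{On several irrationality problems for Ahmes series}, Acta Math. Hungar. \textbf{175} (2025); arXiv:2406.17593.
\bibitem{Lau} M.~L.~Laursen, \emph{Transcendence of certain sequences of algebraic numbers}, arXiv:2308.15302.
\bibitem{Ngu} K.~D.~Nguyen, \emph{Transcendental series of reciprocals of Fibonacci and Lucas numbers}, arXiv:2009.02446.
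\end{thebibliography}

\end{document}
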